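\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{corollary}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bmu}{\mathbf m}
\newcommand{\bl}{\mathbf l}
\newcommand{\bd}{\mathbf d}

\title{Moments of the Mass of Hecke Cusp Forms of a Single Weight on the Vertical Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H_k$ be the Hecke basis of the cusp forms of weight $k$ for
$\mathrm{SL}_2(\mathbb Z)$, and put
\[
 \mu_f(\psi)=\frac1{\|f\|^2}\int_0^\infty\psi(y)y^k|f(iy)|^2\,\frac{dy}y,
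 \qquad M(\psi)=\frac3\pi\int_0^\infty\psi(y)\,\frac{dy}y.
\]
With no average over the weight, we prove the essentially optimal bound
\[
 \sum_{f\in H_k}\mu_f(1)^4\ll_\eps k^{1+\eps}.
\]
A single term of this sum recovers the restriction bound of Blomer, Khan
and Young. For $\psi\in C_c^\infty(0,\infty)$ we also prove
\[
 \sum_{f\in H_k}|\mu_f(\psi)-M(\psi)|^r\ll_{\psi,\eps}k^{2/3+\eps},
 \qquad 2\le r\le8/3.
\]
Hence Young's equidistribution conjecture on the vertical geodesic holds
in $r$-th mean over $H_k$ for every $r<4$, with a power saving. It also
holds outside a set of $O(k^{2/3+\eps})$ forms of each weight.
\end{abstract}
\maketitle

\section{Introduction}

Arithmetic quantum unique ergodicity says that the mass of a Hecke
eigenform spreads out evenly over
$X=\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H$ when its eigenvalue or its
weight grows. It is due to Lindenstrauss \cite{Lin} and Soundararajan
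\cite{Sound} for Maass forms, and to Holowinsky and Soundararajan \cite{HS}
for holomorphic forms. In the second case, with $d\nu=dx\,dy/y^2$ and
$\|f\|^2=\int_Xy^k|f|^2\,d\nu$, it reads
\[
 \frac1{\|f\|^2}\int_X\phi(z)y^k|f(z)|^2\,d\nu
 \longrightarrow\frac3\pi\int_X\phi(z)\,d\nu,
 \qquad \phi\in C_c^\infty(X).
\]

Young \cite[Conjecture~1.1]{Young16} predicted that equidistribution
survives restriction to the imaginary axis, for both kinds of forms. Let
$k\ge12$ be even, and let $H_k$ be the set of Hecke eigenforms
\[
 f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad\lambda_f(1)=1,
\]
in the space $S_k$ of cusp forms of weight $k$. Thus $|H_k|=k/12+O(1)$.
Define
\[
 \mu_f(\psi)=\frac1{\|f\|^2}\int_0^\infty\psi(y)y^k|f(iy)|^2\,\frac{dy}y,
 \qquad M(\psi)=\frac3\pi\int_0^\infty\psi(y)\,\frac{dy}y.
\]

\begin{conjecture}\label{conj}
For each $\psi\in C_c^\infty(0,\infty)$ one has $\mu_f(\psi)\to M(\psi)$
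as $k\to\infty$, uniformly for $f\in H_k$.
\end{conjecture}

For Maass forms with spectral parameter $t$, the restricted mass is
$O(t^\eps)$ \cite{GRS}. Sun and Zhang have recently bounded its variance
\cite{SZ2} and proved the Maass form version of the conjecture under the
generalised Lindel\"of hypothesis \cite{SZ3}. For holomorphic forms even
the size of the restricted mass is unknown. Writing $L_f=L(1,\sym^2f)$,
Parseval's formula gives for the whole geodesic
\begin{equation}\label{eq:hecke}
 \mu_f(1)=\int_{\mathbb R}\frac{2^{k-2}|\Gamma(k/2+it)|^2}{\Gamma(k)}\,
 \frac{|L(1/2+it,f)|^2}{L_f}\,dt,
\end{equation}
and the first factor has size $k^{-1/2}$ for $|t|\le\sqrt k$. The expected
bound $\mu_f(1)\ll k^\eps$ would therefore give
$L(1/2,f)\ll k^{1/4+\eps}$, far beyond the Weyl exponent. The best known
estimates are those of Blomer, Khan and Young
\cite[Theorem~1.7 and Corollary~3.1]{BKY},
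\begin{equation}\label{eq:BKY}
 k^{-\eps}\ll\mu_f(1)\ll k^{1/4+\eps}.
\end{equation}

More is known after averaging over the weight. Zenz \cite{Zenz} evaluated
the variance of $\mu_f(\psi)$ over all weights $k\asymp K$, and Sun and
Zhang \cite{SZ1} shortened the range to $K^{9/10}$ consecutive weights.
Their formulae show that one weight contributes $k^{1/2+o(1)}$ to the
variance on average. For a prescribed weight, however, they give a bound
larger than $|H_k|$, and so no equidistribution.

This paper treats one weight at a time. Our first result is a sharp
bound for the fourth moment of the restricted mass.

\begin{theorem}\label{thm:fourth}
For every even $k\ge12$ and every $\eps>0$,
\[
 \sum_{f\in H_k}\mu_f(1)^4\ll_\eps k^{1+\eps}.
\]
In particular,
\[
 \sum_{f\in H_k}\biggl(\frac1{\sqrt k}\int_{-\sqrt k}^{\sqrt k}
 |L(1/2+it,f)|^2\,dt\biggr)^4\ll_\eps k^{1+\eps}.
\]
\end{theorem}

This is a Lindel\"of-on-average bound for a product of eight
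$L$-functions over $O(k)$ forms. The lower bound in \eqref{eq:BKY} shows
that it is optimal up to $k^\eps$. Keeping one term recovers the upper
bound in \eqref{eq:BKY}, so the same estimate for any moment of order
greater than four would improve the individual record. By comparison,
\eqref{eq:BKY} combined with the first moment gives $k^{7/4+\eps}$.

Our second result identifies the main term.

\begin{theorem}\label{thm:main}
Let $\psi\in C_c^\infty(0,\infty)$ be real-valued. For every even $k\ge12$
and every $\eps>0$,
\[
 \sum_{f\in H_k}\Bigl(|\mu_f(\psi)-M(\psi)|^2
 +|\mu_f(\psi)-M(\psi)|^{8/3}\Bigr)\ll_{\psi,\eps}k^{2/3+\eps}.
\]
\end{theorem}

Thus the bound $k^{1/4+\eps}$, known for each fluctuation separately, holds
for the $\ell^{8/3}$-norm of all of them together. We do not prove
Conjecture~\ref{conj} for individual forms, and our variance exponent
$2/3$ is larger than the expected $1/2$. The loss comes from Hecke
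polynomials of length less than $k$; see the remark after
Lemma~\ref{lem:bulk}.

\begin{corollary}\label{cor}
Let $\psi\in C_c^\infty(0,\infty)$ be real-valued and $\eps>0$.

\emph{(i)} For $0<\eta<1/6$, the inequality
$|\mu_f(\psi)-M(\psi)|\le k^{-\eta}$ fails for at most
$O_{\psi,\eps}(k^{2/3+2\eta+\eps})$ forms $f\in H_k$.

\emph{(ii)} For $0<r<4$ and $\delta(r)=\min\{r/6,\,1/3,\,1-r/4\}$,
\[
 \frac1k\sum_{f\in H_k}|\mu_f(\psi)-M(\psi)|^r
 \ll_{\psi,r,\eps}k^{-\delta(r)+\eps}.
\]
\end{corollary}

\begin{proof}
Part (i) is Chebyshev's inequality. In (ii), use H\"older's inequality for
$r\le2$, the inequality $|z|^r\le|z|^2+|z|^{8/3}$ for $2\le r\le8/3$, and
the monotonicity of $\ell^r$-norms for $r\ge8/3$.
\end{proof}

\noindent{\bf Outline of the proofs.}
Since $f(iy)$ is real, $\mu_f(\psi)$ is a linear functional of
$f^2\in S_{2k}$. This observation, and the use of a cubic moment of
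$L$-functions of weight $2k$, come from \cite{BKY}. There each $f$ is
treated separately, by Watson's formula and a
$\mathrm{GL}(3)\times\mathrm{GL}(2)$ moment. We use instead Selberg's
identity, which says that $f^2$ is the Shimura lift of $f(4z)\theta(z)$.
The nonlinear map $f\mapsto f^2$ on $H_k$ is then the restriction of an
explicit \emph{linear} map $S_k\to S_{2k}$, and we may apply it to an
arbitrary combination $F=\sum_fx_ff/\|f\|$. The Kohnen--Zagier formula and
the cubic moment give
\[
 \Bigl|\sum_{f\in H_k}x_fL_f^{1/2}\mu_f(\psi)\Bigr|^2
 \ll k^{1/2+\eps}\int_{\mathcal F}y^{k+1/2}|F(z)|^2\,d\nu,
\]
where $\mathcal F$ is the standard fundamental domain. Multiplication by a
theta function was earlier applied to quantum variance and equidistribution
by Nelson \cite{Nel1,Nel2}, in other families.

Without the extra factor $y^{1/2}$, which is the growth of $\theta$ in the
cusp, duality would give the optimal variance. That factor matters only for
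the Fourier coefficients of $F$ with index $n\le k$. The fourth moment of
Hecke polynomials compensates for it exactly, and this proves
Theorem~\ref{thm:fourth}. For Theorem~\ref{thm:main} we use the displayed
inequality when $n>k^{2/3}$ and a trace formula when $n\le k^{2/3}$.

\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{sec:prelim} collects trace formulae, large sieve inequalities
and facts on the Shimura lift. Section~\ref{sec:bilinear} estimates a
bilinear form, from which Section~\ref{sec:cubic} derives the cubic moment
for a general test function. The displayed inequality is proved in
Section~\ref{sec:key}, and the two theorems in Section~\ref{sec:proof}.
Appendix~\ref{app} evaluates the mean of $L_f$, which is needed to subtract
the main term.

\section{Preliminaries}\label{sec:prelim}

We may assume that $k$ is large and $\eps$ is small. Implied constants may
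depend on $\psi$ and $\eps$. We write $k^{O(\eps)}$ where losses accumulate
and rename $\eps$ at the end. A quantity is \emph{negligible} if it is
$O_A(k^{-A})$ for every $A$. We use Deligne's bound
$|\lambda_f(n)|\le\tau(n)$, the Hecke relation, and
\begin{equation}\label{eq:norm}
 \|f\|^2=\frac{2\Gamma(k)}{\pi(4\pi)^k}L_f,\qquad
 k^{-\eps}\ll L_f\ll k^\eps,
\end{equation}
the lower bound being that of \cite{HL}.

Give $\mathbb R^{H_k}$ its standard inner product and $\ell^p$-norms. Put
\[
 \be_n=\bigl(L_f^{-1/2}\lambda_f(n)\bigr)_{f\in H_k},\qquad
 \bmu_\psi=\bigl(L_f^{1/2}\mu_f(\psi)\bigr)_{f\in H_k}.
\]
For $\bx=(x_f)\in\mathbb R^{H_k}$ write
\[
 \widehat\bx(n)=\langle\bx,\be_n\rangle,\qquad
 F_\bx=\sum_{f\in H_k}x_f\frac f{\|f\|},
\]
so that $\|F_\bx\|=\|\bx\|_2$. By Parseval's formula and \eqref{eq:norm},
for $\sigma\ge0$ and $Y>0$,
\begin{equation}\label{eq:parseval}
 \int_Y^\infty\!\!\int_0^1y^{k+\sigma}|F_\bx|^2\,d\nu
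 =2\pi^2\sum_{n\ge1}\frac{\widehat\bx(n)^2}{(4\pi n)^\sigma}\,
 \frac{\Gamma(k-1+\sigma,4\pi nY)}{\Gamma(k)},
\end{equation}
where $\Gamma(a,x)=\int_x^\infty t^{a-1}e^{-t}\,dt$.

\subsection{Trace formulae}
Petersson's formula \cite[Proposition~14.5]{IK} and the bound
$|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$ give
\begin{equation}\label{eq:pet}
 \frac{2\pi^2}{k-1}\langle\be_m,\be_n\rangle=\delta_{m,n}+O(e^{-k}),
 \qquad mn\le k^2/10^4.
\end{equation}

Let $\mathscr H(D)$ be the Hurwitz class number, and let $\mathbf1_\square$
be the indicator function of the squares. The Eichler--Selberg formula
\cite[Theorem~2]{Zag} gives
\begin{equation}\label{eq:ES}
 \sum_{f\in H_k}\lambda_f(n)=\mathbf1_\square(n)\frac{k-1}{12\sqrt n}
 -\sum_{t^2<4n}\frac{\mathscr H(4n-t^2)}{\sqrt{4n-t^2}}
 \sin\Bigl((k-1)\arccos\frac t{2\sqrt n}\Bigr)+O(\tau(n)).
\end{equation}
Since $\mathscr H(D)\ll D^{1/2+\eps}$, it follows that
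\begin{equation}\label{eq:ES2}
 \sum_{f\in H_k}\lambda_f(n)
 =\mathbf1_\square(n)\frac{k-1}{12\sqrt n}+O(n^{1/2+\eps}).
\end{equation}

Let $\mathcal M_n$ be the set of integer matrices
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant $n$. For $\gamma\in\mathcal M_n$ put
\[
 u_\gamma(\xi,\eta)
 =\frac{ae^\xi+de^{-\xi}+i(ce^\eta-be^{-\eta})}{2\sqrt n},
\]
so that
\begin{equation}\label{eq:u}
 |u_\gamma|^2=1+\frac{(ae^\xi-de^{-\xi})^2+(ce^\eta+be^{-\eta})^2}{4n}.
\end{equation}
For $\kappa\in\{k,2k\}$, $y_1=e^{\eta+\xi}$ and $y_2=e^{\eta-\xi}$, the
formula for the kernel of the Hecke operator \cite[Theorem~1]{Zag} reads
\begin{equation}\label{eq:kernel}
 \sum_{g\in H_\kappa}\lambda_g(n)
 \frac{(y_1y_2)^{\kappa/2}g(iy_1)g(iy_2)}{\|g\|^2}
 =\frac{\kappa-1}{8\pi\sqrt n}
 \sum_{\gamma\in\mathcal M_n}u_\gamma(\xi,\eta)^{-\kappa}.
\end{equation}

\begin{lem}\label{lem:tail}
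Let $n\le k^2$ and let $(\xi,\eta)$ lie in a fixed compact set. The
matrices with $|u_\gamma|^2>1+k^{\eps-1}$ make a negligible contribution to
$\sum_{\gamma\in\mathcal M_n}|u_\gamma|^{-\kappa}$.
\end{lem}

\begin{proof}
We have $4n|u_\gamma|^2\gg a^2+b^2+c^2+d^2$, so
$\sum_\gamma|u_\gamma|^{-6}\ll n^3$. The contribution is therefore
$O\bigl(n^3(1+k^{\eps-1})^{3-\kappa/2}\bigr)$.
\end{proof}

\subsection{The large sieve}

\begin{lem}\label{lem:sieve}
Let $1\le N\le2k$ and $\mathbf v=\sum_{n\le N}a_n\be_n$ with $a_n$ real.
Then
\begin{equation}\label{eq:LS}
 \|\mathbf v\|_2^2\ll k\|a\|_2^2,\qquad
 \|\mathbf v\|_4^2\ll k^\eps(\sqrt k+N)\|a\|_2^2.
\end{equation}
For every $\bx\in\mathbb R^{H_k}$,
\begin{equation}\label{eq:dual}
 \sum_{n\le N}\widehat\bx(n)^2\ll
 \min\Bigl\{k\|\bx\|_2^2,\ k^\eps(\sqrt k+N)\|\bx\|_{4/3}^2\Bigr\},
\end{equation}
and if $N\ge\sqrt k$, then also
\begin{equation}\label{eq:dual2}
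 \sum_{n\le N}\widehat\bx(n)^2\ll k^\eps\sqrt{kN}\,\|\bx\|_{8/5}^2.
\end{equation}
\end{lem}

\begin{proof}
The strip $0\le x<1$, $y>Y$ covers $X$ at most $O(1+1/Y)$ times
\cite[Lemma~2.10]{Iw02}. Take $\sigma=0$ and $Y=k/(8\pi N')$ in
\eqref{eq:parseval}. Since $\Gamma(k-1,k/2)\gg\Gamma(k-1)$, we get
$\sum_{n\le N'}\widehat\bx(n)^2\ll(k+N')\|\bx\|_2^2$ for every $N'\ge1$.
By duality,
\begin{equation}\label{eq:LSall}
 \Bigl\|\sum_{n\le N'}b_n\be_n\Bigr\|_2^2\ll(k+N')\|b\|_2^2.
\end{equation}
This contains the first bound in \eqref{eq:LS}. For the second, the Hecke
relation gives
\[
 \Bigl(\sum_{n\le N}a_n\lambda_f(n)\Bigr)^2=\sum_{l\le N^2}b_l\lambda_f(l),
 \qquad b_l=\sum_d\sum_{mn=l}a_{dm}a_{dn}.
\]
The triangle inequality in $d$ and the divisor bound give
$\|b\|_2\ll k^\eps\sum_d\sum_ma_{dm}^2\ll k^{2\eps}\|a\|_2^2$. Now apply
\eqref{eq:LSall} and \eqref{eq:norm}. The dual of \eqref{eq:LS} is
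\eqref{eq:dual}. Finally,
$\|\mathbf v\|_{8/3}^2\le\|\mathbf v\|_2\|\mathbf v\|_4$ by H\"older's
inequality, and dualising the resulting bound gives \eqref{eq:dual2}.
\end{proof}

\subsection{The Shimura lift}
Let $S^+_{k+1/2}$ be the space of cusp forms $h=\sum c(n)e(nz)$ of weight
$k+1/2$ on $\Gamma_0(4)$ with $c(n)=0$ for $n\equiv2,3\pmod4$. Put
\[
 \langle h,h\rangle=\frac16\int_{\Gamma_0(4)\backslash\mathbb H}
 y^{k+1/2}|h|^2\,d\nu,\qquad
 \mathcal Sh=\sum_{m\ge1}\Bigl(\sum_{d\mid m}d^{k-1}c(m^2/d^2)\Bigr)e(mz).
\]
The following result is due to Kohnen \cite[Theorem~1]{Koh} and Kohnen and
Zagier \cite[Theorem~1]{KZ}. It is their case of discriminant $1$, which is
available because $k$ is even.

\begin{lem}\label{lem:KZ}
The space $S^+_{k+1/2}$ has an orthonormal basis of forms
$h_g=\sum c_g(n)e(nz)$, indexed by $g\in H_{2k}$, such that
\[
 \mathcal Sh_g=c_g(1)g,\qquad
 |c_g(1)|^2=\frac{\Gamma(k)}{\pi^k}\,\frac{L(1/2,g)}{\|g\|^2}.
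\]
In particular, $L(1/2,g)\ge0$.
\end{lem}

Let $\theta(z)=\sum_{j\in\mathbb Z}e(j^2z)$. The formula
$\Theta F(z)=F(4z)\theta(z)$ defines a linear map
$\Theta:S_k\to S^+_{k+1/2}$. The next identity is Selberg's (see
\cite{Cip}); we include its short proof.

\begin{lem}\label{lem:selberg}
For $f\in H_k$ we have $\mathcal S\Theta f=f^2$.
\end{lem}

\begin{proof}
Let $a(n)$ and $c(n)$ be the Fourier coefficients of $f$ and $\Theta f$.
Putting $r=(m+j)/2$ and $s=(m-j)/2$, we find
\[
 c(m^2)=\sum_ja\Bigl(\frac{m^2-j^2}4\Bigr)
 =\sum_{\substack{r+s=m\\r,s\ge1}}a(rs).
\]
By the Hecke relation,
\[
 \sum_{r+s=m}a(r)a(s)=\sum_{r+s=m}\ \sum_{d\mid(r,s)}d^{k-1}a(rs/d^2)
 =\sum_{d\mid m}d^{k-1}c(m^2/d^2).\qedhere
\]
\end{proof}

\section{A bilinear form with homogeneous phase}\label{sec:bilinear}

For real $v$ put $\tau_v(n)=\sum_{ad=n}(d/a)^{iv}$, a real number. We shall
use Iwaniec's estimate \cite{Iw80}
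\begin{equation}\label{eq:zeta}
 \int_T^{T+G}|\zeta(1/2+it)|^4\,dt\ll(G+T^{2/3})T^\eps,\qquad 1\le G\le T.
\end{equation}

\begin{lem}\label{lem:bilinear}
Let $k\le\kappa\le2k$, $1/2\le N_1,N_2\le k^{1+\eps}$ and
$k^{-\eps}\le\rho\le k^\eps$. Let $W$ be smooth and supported in
$[N_1,2N_1]\times[N_2,2N_2]$, with
$N_1^iN_2^j\partial_1^i\partial_2^jW\ll_{i,j}k^{\eps(i+j)}$. Put
\[
 B=\sum_{n_1,n_2}\alpha_1(n_1)\alpha_2(n_2)W(n_1,n_2)
 \exp\Bigl(\pm i\kappa\arctan\bigl(\rho\sqrt{n_2/n_1}\bigr)\Bigr).
\]

\emph{(i)} If $|\alpha_1|,|\alpha_2|\le1$, then
$B\ll k^{2/3+O(\eps)}\sqrt{N_1N_2}$.

\emph{(ii)} If $\alpha_j=\tau_{v_j}$ with $|v_j|\le k^\eps$, then
$B\ll k^{1/2+O(\eps)}\sqrt{N_1N_2}$.
\end{lem}

\begin{proof}
By conjugation we may take the sign $+$. Fix
$\omega\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$, and
$\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. Put
\[
 \phi(x)=\arctan e^{x/2},\qquad x_0=\log(\rho^2N_2/N_1),\qquad
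 J(r)=\int_{\mathbb R}\chi(x-x_0)e^{i\kappa\phi(x)-irx}\,dx.
\]
The phase in $B$ is $\kappa\phi(x)$ with $x=\log(\rho^2n_2/n_1)$. Insert
the redundant factor $\omega(n_1/N_1)\omega(n_2/N_2)\chi(x-x_0)$, and apply
Fourier inversion to $\chi(x-x_0)e^{i\kappa\phi(x)}$ and Mellin inversion
to $W$. Up to a negligible error,
\begin{equation}\label{eq:sep}
 B\ll k^{4\eps}\sup_{|t_1|,|t_2|\le k^{2\eps}}
 \int_{\mathbb R}|J(r)A_1(r+t_1)A_2(-r+t_2)|\,dr,
\end{equation}
where $A_j(r)=\sum_n\alpha_j(n)\omega(n/N_j)n^{-ir}$. The mean value
theorem \cite[Theorem~9.1]{IK} gives, in both cases and for every
interval $I$,
\begin{equation}\label{eq:mvt}
 \int_I|A_j(r)|^2\,dr\ll(|I|+N_j)N_jk^\eps.
\end{equation}
Note that
\[
 \phi'(x)=\frac1{4\cosh(x/2)},\qquad
 \phi''(x)=-\frac{\sinh(x/2)}{8\cosh^2(x/2)}.
\]

\smallskip
\noindent\emph{Case 1: $|x_0|\ge5$.}
Put $R=ke^{-|x_0|/2}$. The hypotheses imply
\[
 k\ge R\ge k^{1-\eps}\frac{\min(N_1,N_2)}{\sqrt{N_1N_2}}
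 \ge\max\{k^{1/3},\,k^{-2\eps}\min(N_1,N_2)\}.
\]
On the range of integration in $J$ we have $\kappa|\phi''|\asymp R$ and
$\kappa\phi^{(j)}\ll_jR$ for $j\ge1$. The second derivative test gives
$J(r)\ll R^{-1/2}$. Integration by parts gives $J(r)\ll_A|r|^{-A}$ once
$|r|$ exceeds a large multiple of $R$. By Cauchy's inequality and
\eqref{eq:mvt},
\[
 B\ll k^{O(\eps)}\Bigl(\frac{(R+N_1)(R+N_2)}R\Bigr)^{1/2}\sqrt{N_1N_2}
 \ll k^{1/2+O(\eps)}\sqrt{N_1N_2}.
\]

\smallskip
\noindent\emph{Case 2: $|x_0|<5$.}
Now $|x|<9$, so $\phi'(x)\asymp1$, $\phi'(x)=1/4+O(x^2)$ and
$|\phi''(x)|\asymp|x|$. Integration by parts restricts \eqref{eq:sep} to
$r\asymp k$. We claim that
\begin{equation}\label{eq:airy}
 J(r)\ll(kG)^{-1/4},\qquad G=\max\{k^{1/3},|r-\kappa/4|\}.
\end{equation}
Put $x_1=c\sqrt{G/k}$ with a small constant $c$. By the second derivative
test, the range $|x|\ge x_1$ contributes $O((kx_1)^{-1/2})$, which is
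acceptable. If $G=k^{1/3}$, the trivial bound suffices on $|x|\le x_1$.
Otherwise $|\kappa\phi'(x)-r|\ge G/2$ there, and $\phi'$ is monotone on
each side of $0$. The first derivative test then gives $O(1/G)$, and
$1/G\le(kG)^{-1/4}$. This proves \eqref{eq:airy}.

In particular $J(r)\ll k^{-1/3}$, and (i) follows from \eqref{eq:mvt}. For
(ii), write
\[
 A_j(r)=\frac1{2\pi i}\int_{(2)}\widetilde\omega(s)N_j^s
 \zeta(s+ir+iv_j)\zeta(s+ir-iv_j)\,ds,
\]
with $\widetilde\omega$ the Mellin transform of $\omega$, and move the
contour to $\Re s=1/2$. The residues are negligible for $|r|\asymp k$. By
\eqref{eq:zeta}, the part of \eqref{eq:sep} with $G_0\le G\le2G_0$ is
\[
 \ll k^{O(\eps)}(kG_0)^{-1/4}(G_0+k^{2/3})\sqrt{N_1N_2}.
\]
Summing over dyadic $G_0$ with $k^{1/3}\le G_0\ll k$ proves (ii).
\end{proof}

\section{A cubic moment for geodesic periods}\label{sec:cubic}

Put
\[
 \mathcal P_g(\psi)=\frac1{\|g\|}\int_0^\infty\psi(y)y^kg(iy)\,\frac{dy}y,
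 \qquad
 \mathcal C(\psi)=\sum_{g\in H_{2k}}L(1/2,g)\mathcal P_g(\psi)^2.
\]
For $\psi=1$ this is a cubic moment of the type introduced by Conrey and
Iwaniec \cite{CI}, and we can quote Peng's bound \cite{Peng} (see also
\cite{Fro,Young17})
\begin{equation}\label{eq:peng}
 \sum_{g\in H_{2k}}L(1/2,g)^3\ll k^{1+\eps}.
\end{equation}
For compactly supported $\psi$ the periods involve noncentral values, so we
give a proof. As in \cite{Fro}, we sum a formula for the twisted second
moment over the twist.

\begin{lem}\label{lem:cubic}
Let $\psi=1$, or let $\psi\in C_c^\infty(0,\infty)$ be real-valued. Then
$\mathcal C(\psi)\ll k^{1/2+\eps}$.
\end{lem}

\begin{proof}
By Hecke's integral, \eqref{eq:norm} and the duplication formula,
\[
 \mathcal P_g(1)^2=\frac\pi2\,\frac{4^k\Gamma(k)^2}{\Gamma(2k)}\,
 \frac{L(1/2,g)^2}{L_g}\ll k^{-1/2+\eps}L(1/2,g)^2.
\]
So the case $\psi=1$ follows from \eqref{eq:peng}.

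Let $\psi$ have compact support. As $4\mid2k$, each $L(s,g)$ has root number
$1$. The approximate functional equation \cite[Theorem~5.3 and
Proposition~5.4]{IK} gives, with a negligible error,
\[
 L(1/2,g)=2\sum_n\frac{\lambda_g(n)}{\sqrt n}V(n).
\]
Here $V$ is real, smooth and independent of $g$, vanishes on
$[k^{1+\eps},\infty)$, and satisfies $x^jV^{(j)}(x)\ll_j1$. Put
$\Psi(\xi,\eta)=2\psi(e^{\eta+\xi})\psi(e^{\eta-\xi})$. By
\eqref{eq:kernel}, again with a negligible error,
\begin{equation}\label{eq:C}
 \mathcal C(\psi)=\frac{2k-1}{4\pi}\sum_n\frac{V(n)}n
 \sum_{\gamma\in\mathcal M_n}I_\gamma,\qquad
 I_\gamma=\iint\Psi(\xi,\eta)u_\gamma(\xi,\eta)^{-2k}\,d\xi\,d\eta.
\end{equation}

\smallskip
\noindent\emph{Step 1: matrices with $bc\ge0$ or $ad\le0$.}
Suppose that $bc\ge0$. Then $|ce^\eta+be^{-\eta}|\gg|b|+|c|$ on
$\supp\Psi$, so by \eqref{eq:u} and Lemma~\ref{lem:tail} we may assume
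$|b|+|c|\ll k^\eps$. For each $n$ this leaves $k^{O(\eps)}$ matrices,
because $ad=n+bc$. Since $ad\ge n$, formula \eqref{eq:u} gives
$|u_\gamma|\ge\cosh(\xi-\frac12\log(d/a))$, and hence
$I_\gamma\ll k^{-1/2}$. These matrices contribute $O(k^{1/2+O(\eps)})$ to
\eqref{eq:C}. The case $ad\le0$ is the same, with $(a,d,\xi)$ and
$(c,-b,\eta)$ interchanged.

\smallskip
\noindent\emph{Step 2: the remaining matrices.}
Write $ad=n_1>0$ and $-bc=n_2>0$, so that $n=n_1+n_2$. Changing the sign of
$(a,d)$ or of $(b,c)$ conjugates $I_\gamma$, so it suffices to treat
$a,d,c,-b>0$. Translate $\xi$ by $\frac12\log(d/a)$ and $\eta$ by
$\frac12\log(-b/c)$. Then $u_\gamma$ becomes
\[
 U=\frac{\sqrt{n_1}\cosh\xi+i\sqrt{n_2}\cosh\eta}{\sqrt{n_1+n_2}},\qquad
 |U|^2=1+\frac{n_1\sinh^2\xi+n_2\sinh^2\eta}{n_1+n_2}.
\]
Write $\Psi$ as an integral of the characters $e^{2i(v_1\xi+v_2\eta)}$
against a Schwartz function. The translations produce the factors
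$(d/a)^{iv_1}(-b/c)^{iv_2}$. It is therefore enough to prove, for
$|v_1|,|v_2|\le k^\eps$, that
\begin{equation}\label{eq:goal}
 \iint_{\mathbb R^2}\Bigl|\sum_{n_1,n_2\ge1}\tau_{v_1}(n_1)\tau_{v_2}(n_2)
 \frac{V(n_1+n_2)}{n_1+n_2}U^{-2k}\Bigr|\,d\xi\,d\eta
 \ll k^{-1/2+O(\eps)}.
\end{equation}
Larger $v_j$ are negligible, because $\iint|U|^{-4}\,d\xi\,d\eta\ll k^{O(1)}$.

By a smooth partition of unity, restrict to $n_j\in[N_j,2N_j]$ with
$1/2\le N_j\le k^{1+\eps}$. Let $\Omega$ be the rectangle
\[
 N_1\sinh^2\xi\le k^{\eps-1}(N_1+N_2),\qquad
 N_2\sinh^2\eta\le k^{\eps-1}(N_1+N_2).
\]
Outside $\Omega$ we have $|U|^2\ge1+k^{\eps-1}/2$, and the contribution is
negligible. The area of $\Omega$ is
\begin{equation}\label{eq:area}
 \ll k^{\eps-1}\frac{N_1+N_2}{\sqrt{N_1N_2}}.
\end{equation}
On $\Omega$, the function $|U|^2-1$ and all its derivatives with respect to
$\log n_1$ and $\log n_2$ are $O(k^{\eps-1})$. Thus $|U|^{-2k}$ satisfies
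the derivative bounds required of $W$ in Lemma~\ref{lem:bilinear}. Also
\[
 \arg U=\arctan\bigl(\rho\sqrt{n_2/n_1}\bigr),\qquad
 \rho=\frac{\cosh\eta}{\cosh\xi}\in[k^{-2\eps},k^{2\eps}].
\]
Lemma~\ref{lem:bilinear}(ii), with $2\eps$ in place of $\eps$, bounds the
sum over the block by $k^{1/2+O(\eps)}\sqrt{N_1N_2}/(N_1+N_2)$. Multiplying
by \eqref{eq:area} and summing over the blocks proves \eqref{eq:goal}.
\end{proof}

\section{A large sieve inequality for the restricted mass}\label{sec:key}

\begin{theorem}\label{thm:key}
Let $\psi=1$, or let $\psi\in C_c^\infty(0,\infty)$ be real-valued. For
every $\bx\in\mathbb R^{H_k}$,
\[
 \langle\bx,\bmu_\psi\rangle^2\ll k^{1/2+\eps}
 \biggl(\|\bx\|_2^2+\sum_{n\le k}\frac{\widehat\bx(n)^2}{\sqrt{kn}}\biggr).
\]
\end{theorem}

\begin{proof}
Put $h=\Theta F_\bx$. We compute
\[
 \Lambda=\int_0^\infty\psi(y)y^k(\mathcal Sh)(iy)\,\frac{dy}y
\]
in two ways. By linearity and Lemma~\ref{lem:selberg},
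$\mathcal Sh=\sum_fx_ff^2/\|f\|$. Since $f(iy)$ is real,
\[
 \Lambda=\sum_{f\in H_k}x_f\|f\|\,\mu_f(\psi)
 =\Bigl(\frac{2\Gamma(k)}{\pi(4\pi)^k}\Bigr)^{1/2}
 \langle\bx,\bmu_\psi\rangle.
\]
On the other hand, Lemma~\ref{lem:KZ} and Cauchy's inequality give
\[
 |\Lambda|^2=\Bigl|\sum_{g\in H_{2k}}\langle h,h_g\rangle
 c_g(1)\|g\|\,\mathcal P_g(\psi)\Bigr|^2
 \le\langle h,h\rangle\,\frac{\Gamma(k)}{\pi^k}\,\mathcal C(\psi).
\]
Hence
\begin{equation}\label{eq:CS}
 \langle\bx,\bmu_\psi\rangle^2
 \le\frac\pi2\,\mathcal C(\psi)\,4^k\langle h,h\rangle.
\end{equation}

Let $\vartheta(z)=y^{1/2}|\theta(z)|^2$. Replacing $z$ by $z/4$ gives
\[
 4^k\langle h,h\rangle=\frac16\int_{\Gamma^0(4)\backslash\mathbb H}
 y^k|F_\bx(z)|^2\vartheta(z/4)\,d\nu.
\]
The domain is a union of six translates $\sigma\mathcal F$ with
$\sigma\in\mathrm{SL}_2(\mathbb Z)$. Since $\theta$ is holomorphic at every
cusp, $\vartheta((\sigma z)/4)\ll y^{1/2}$ for $z\in\mathcal F$. Using
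\eqref{eq:parseval} on the part $y\ge1$, we obtain
\[
 4^k\langle h,h\rangle\ll\int_{\mathcal F}y^{k+1/2}|F_\bx|^2\,d\nu
 \ll\|\bx\|_2^2+\sum_{n\ge1}\frac{\widehat\bx(n)^2}{\sqrt n}\,
 \frac{\Gamma(k-1/2,4\pi n)}{\Gamma(k)}.
\]
The quotient of gamma functions is always $O(k^{-1/2})$. For $n>k$ it is
$O(e^{-n})$, because $\Gamma(a,x)\le2^a\Gamma(a)e^{-x/2}$. As
$\widehat\bx(n)\ll k\tau(n)\|\bx\|_2$, the terms with $n>k$ contribute
$O(\|\bx\|_2^2)$. The theorem now follows from \eqref{eq:CS} and
Lemma~\ref{lem:cubic}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
By a dyadic decomposition and \eqref{eq:dual},
\[
 \sum_{n\le k}\frac{\widehat\bx(n)^2}{\sqrt{kn}}
 \ll k^{2\eps}\max_{1\le N\le k}\frac{\sqrt k+N}{\sqrt{kN}}\,
 \|\bx\|_{4/3}^2\ll k^{2\eps}\|\bx\|_{4/3}^2.
\]
Also $\|\bx\|_2\le\|\bx\|_{4/3}$. Theorem~\ref{thm:key} with $\psi=1$
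therefore gives
$\langle\bx,\bmu_1\rangle\ll k^{1/4+O(\eps)}\|\bx\|_{4/3}$ for all $\bx$.
By duality, $\|\bmu_1\|_4\ll k^{1/4+O(\eps)}$. The theorem follows from
\eqref{eq:norm} and \eqref{eq:hecke}.
\end{proof}

From now on $\psi\in C_c^\infty(0,\infty)$ is real-valued. Put
\[
 \bl=\bigl(L_f^{1/2}\bigr)_{f\in H_k},\qquad\bd=\bmu_\psi-M(\psi)\bl.
\]
For $\sqrt k\le N_0\le k/10^4$, let $\Pi$ be the orthogonal projection onto
the span of the $\be_n$ with $n\le N_0$. Inverting the Gram matrix in
\eqref{eq:pet} gives
\begin{equation}\label{eq:proj}
 \Pi\bx=\sum_{n\le N_0}a_n\be_n,\qquad
 a_n=\frac{2\pi^2}{k-1}\widehat\bx(n)+O(e^{-k/2}\|\bx\|_2).
\end{equation}
We estimate in turn the three terms of
\begin{equation}\label{eq:split}
 \bd=(1-\Pi)\bmu_\psi+\Pi\bd-M(\psi)(1-\Pi)\bl.
\end{equation}

\begin{lem}\label{lem:bulk}
We have
\[
 \|(1-\Pi)\bmu_\psi\|_2^2\ll k^{1+\eps}N_0^{-1/2},\qquad
 \|(1-\Pi)\bmu_\psi\|_{8/3}\ll k^{1/4+\eps}.
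\]
\end{lem}

\begin{proof}
Let $\mathbf y=(1-\Pi)\bx$. Then $\|\mathbf y\|_2\le\|\bx\|_2$, and
$\widehat{\mathbf y}(n)=0$ for $n\le N_0$. For $N_0<n\le k$, equations
\eqref{eq:pet} and \eqref{eq:proj} give
$\widehat{\mathbf y}(n)=\widehat\bx(n)+O(e^{-k/2}\|\bx\|_2)$.
Theorem~\ref{thm:key} applied to $\mathbf y$ yields
\[
 \langle\bx,(1-\Pi)\bmu_\psi\rangle^2\ll k^{1/2+\eps}
 \biggl(\|\bx\|_2^2+\sum_{N_0<n\le k}
 \frac{\widehat\bx(n)^2}{\sqrt{kn}}\biggr).
\]
By \eqref{eq:dual} the bracket is $O(\sqrt{k/N_0}\,\|\bx\|_2^2)$. By
\eqref{eq:dual2} and a dyadic decomposition it is also
$O(k^{2\eps}\|\bx\|_{8/5}^2)$. Both claims follow by duality.
\end{proof}

Taking $N_0=k^{1-\delta}$ shows that, off a subspace of relative dimension
$O(k^{-\delta})$, the vector $\bmu_\psi$ has squared norm
$O(k^{1/2+\delta/2+\eps})$. This is essentially the expected size. To handle
the subspace itself we now fix $N_0=k^{2/3}$.

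\begin{lem}\label{lem:short}
We have $\|\Pi\bd\|_2^2+\|\Pi\bd\|_4^4\ll k^{2/3+\eps}$.
\end{lem}

\begin{proof}
Let $n\le k^{2/3}$. By \eqref{eq:kernel} with $\xi=0$,
\[
 \sum_{f\in H_k}\lambda_f(n)\mu_f(\psi)=\frac{k-1}{8\pi\sqrt n}
 \sum_{\gamma\in\mathcal M_n}\int_{\mathbb R}
 \psi(e^\eta)u_\gamma(0,\eta)^{-k}\,d\eta.
\]
By Lemma~\ref{lem:tail}, we need only keep matrices with
$(a-d)^2+(ce^\eta+be^{-\eta})^2\le4k^{\eps-1/3}$ for some $\eta$ in the
range of integration. This forces $a=d$, and either $b=c=0$ or $bc<0$. The
scalar matrices contribute
$\mathbf1_\square(n)M(\psi)(k-1)/(12\sqrt n)$.

For the others, $|bc|=n-a^2$, and \eqref{eq:u} gives
\[
 |u_\gamma(0,\eta)|^2\ge1+\frac{n-a^2}n
 \Bigl(\eta-\tfrac12\log|b/c|\Bigr)^2.
\]
The integral is then $O\bigl(\sqrt{n/(k(n-a^2))}\bigr)$, and these matrices
contribute
\[
 \ll\sqrt k\sum_{|a|<\sqrt n}\frac{\tau(n-a^2)}{\sqrt{n-a^2}}
 \ll k^{1/2+\eps}.
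\]
Subtracting $M(\psi)$ times \eqref{eq:ES2} cancels the scalar term, so
$\widehat\bd(n)\ll k^{1/2+\eps}$.

Theorem~\ref{thm:fourth} gives $\|\bd\|_2\ll k$. The coefficients of
$\Pi\bd$ in \eqref{eq:proj} therefore satisfy
$\|a\|_2^2\ll k^{-1/3+2\eps}$, and \eqref{eq:LS} completes the proof.
\end{proof}

\begin{lem}\label{lem:const}
We have $\|(1-\Pi)\bl\|_2^2+\|(1-\Pi)\bl\|_4^4\ll k^{2/3+\eps}$.
\end{lem}

\begin{proof}
The coefficient $\widehat\bl(n)$ is the sum in \eqref{eq:ES2}. Using
\eqref{eq:proj} and keeping only the squares $n=j^2$, we get
\[
 \|\Pi\bl\|_2^2\ge\frac{2\pi^2}{k-1}\sum_{j\le k^{1/3}}
 \Bigl(\frac{k-1}{12j}+O(j^{1+\eps})\Bigr)^2-O(1)
 =\frac{k-1}{12}\zeta(2)^2+O(k^{2/3}).
\]
Lemma~\ref{lem:mean} evaluates $\|\bl\|_2^2=\sum_fL_f$ with the same main
term. Hence $\|(1-\Pi)\bl\|_2^2\ll k^{2/3+\eps}$. By \eqref{eq:proj},
\eqref{eq:ES2} and Deligne's bound, each coordinate of $\Pi\bl$ is
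\[
 \ll k^{O(\eps)}\Bigl(\sum_{j\le k^{1/3}}\frac1j+\frac{N_0^{3/2}}k\Bigr)
 \ll k^{O(\eps)}.
\]
The coordinates of $\bl$ obey the same bound, so the $\ell^4$ estimate
follows from the $\ell^2$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemmas~\ref{lem:bulk}--\ref{lem:const} with $N_0=k^{2/3}$, together with
$|z|^{8/3}\le|z|^2+|z|^4$. Each term $\mathbf v$ on the right of
\eqref{eq:split} satisfies
\[
 \|\mathbf v\|_2^2+\|\mathbf v\|_{8/3}^{8/3}\ll k^{2/3+O(\eps)},
\]
and so does $\bd$. The coordinates of $\bd$ are
$L_f^{1/2}(\mu_f(\psi)-M(\psi))$, and $L_f\gg k^{-\eps}$.
\end{proof}

\appendix
\section{The mean value of \texorpdfstring{$L(1,\sym^2f)$}{L(1,sym2 f)}}\label{app}

\begin{lem}\label{lem:mean}
We have
\[
 \sum_{f\in H_k}L_f=\frac{k-1}{12}\zeta(2)^2+O(k^{2/3+\eps}).
\]
\end{lem}

\begin{proof}
We have $L(s,\sym^2f)=\zeta(2s)\sum_j\lambda_f(j^2)j^{-s}$ for $\Re s>1$.
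Its product with
\[
 \mathcal G(s)=\pi^{-3s/2}\Gamma\Bigl(\frac{s+1}2\Bigr)
 \Gamma\Bigl(\frac{s+k-1}2\Bigr)\Gamma\Bigl(\frac{s+k}2\Bigr)
\]
is entire and invariant under $s\mapsto1-s$ \cite{Shi}. The usual contour
shift gives $L_f=\sum_j\lambda_f(j^2)w(j)$, where
\[
 w(x)=\frac1{2\pi i}\int_{(2)}\biggl(
 \frac{\mathcal G(1+s)\zeta(2+2s)}{\mathcal G(1)\,x^{1+s}}
 +\frac{\mathcal G(s)\zeta(2s)}{\mathcal G(1)\,x^s}\biggr)
 e^{s^2}\frac{ds}s.
\]
For fixed $\Re s>0$ we have $\mathcal G(s)/\mathcal G(1)\ll k^{\Re s-1}$.
Move the two parts of the integral to $\Re s=\eps$ and $\Re s=1$
respectively, or both far to the right. This gives
\begin{equation}\label{eq:w}
 x^iw^{(i)}(x)\ll_{i,A}k^\eps x^{-1}(1+x/k)^{-A},\qquad x\ge1/4.
\end{equation}

Sum over $f$ and apply \eqref{eq:ES} with $n=j^2$. Its error term
contributes $O(k^{O(\eps)})$. Its first term contributes
\[
 \frac{k-1}{12}\sum_j\frac{w(j)}j
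 =\frac{k-1}{12}\bigl(\zeta(2)^2+O(k^{-2/5})\bigr),
\]
as one sees by summing under the integral sign and moving the two parts to
$\Re s=-2/5$ and $\Re s=3/5$.

In the remaining term put $n_1=2j+t$ and $n_2=2j-t$. Then
$\arccos(t/2j)=2\arctan\sqrt{n_2/n_1}$, and we must bound
\[
 E=\sum_{\substack{n_1,n_2\ge1\\4\mid n_1+n_2}}
 w\Bigl(\frac{n_1+n_2}4\Bigr)\frac{\mathscr H(n_1n_2)}{\sqrt{n_1n_2}}
 \sin\Bigl((2k-2)\arctan\sqrt{n_2/n_1}\Bigr).
\]
Divide $E$ smoothly into blocks $n_i\in[N_i,2N_i]$. By \eqref{eq:w} we may
assume $N_1,N_2\le k^{1+\eps}$. Dirichlet's class number formula gives
\[
 \frac{\mathscr H(D)}{\sqrt D}=\frac1\pi
 \sum_{\substack{l^2\mid D\\D/l^2\equiv0,3\ (4)}}\frac1l
 \sum_{q\ge1}\frac1q\Bigl(\frac{-D/l^2}q\Bigr).
\]
The characters are nonprincipal, so the terms with $q>k^{10}$ contribute
$O(1)$ to $E$.

Fix $l$, $q$ and $m=(n_1,l^2)$. Then $l^2\mid n_1n_2$ if and only if
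$(l^2/m)\mid n_2$. Put $n_1'=n_1/m$ and $n_2'=n_2m/l^2$, and fix the
classes of $n_1,n_2,n_1',n_2'$ modulo $4$. Every condition of summation now
involves only one of $n_1,n_2$, and the Kronecker symbol factors as
$\bigl(\frac{-n_1'}q\bigr)\bigl(\frac{n_2'}q\bigr)$. By \eqref{eq:w} and
Lemma~\ref{lem:bilinear}(i), the block contributes
\[
 \ll k^{2/3+O(\eps)}\frac{\sqrt{N_1N_2}}{N_1+N_2}
 \sum_{l\le k^2}\frac{\tau(l^2)}l\sum_{q\le k^{10}}\frac1q
 \ll k^{2/3+O(\eps)}.
\]
There are $O(\log^2k)$ blocks, and the lemma follows.
\end{proof}

\end{document}
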